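\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rs}{\mathbb{P}^1}
\newcommand{\teich}{\mathrm{Teich}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ratd}{\mathrm{Rat}_d}
\newcommand{\modspace}{\mathrm{rat}_d}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\crit}{\mathrm{Crit}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\fatou}{\mathcal{F}}
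\newcommand{\julia}{\mathcal{J}}
\newcommand{\cl}{\mathcal{Q}}
\newcommand{\gaps}{\mathcal{G}}

\title{On the embedding of the dynamical Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex dynamics; Teichm\"uller theory; Quasiconformal conjugacy classes}

\begin{document}

\begin{abstract}
Astorg showed that the Teichm\"uller space of a rational map $f$ immerses into moduli space. For maps without Herman rings or invariant line fields, we prove that the induced map on $\teich(f)/\Mod(f)$ is an embedding whenever no critical point lies in a wandering component of the Julia set. This covers connected Julia sets and degree two. When the map is not an embedding, we prove that the quasiconformal conjugacy class of $f$ is everywhere locally the product of a ball with the rational numbers.
\end{abstract}

\maketitle

\section{Notations}

\begin{itemize}
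\item $\rs$ is the Riemann sphere, $\D$ the unit disk and $\T$ the unit circle.
\item $f$ is a rational map of degree $d\ge2$, with critical set $\crit(f)$, Fatou set $\fatou(f)$ and Julia set $\julia(f)$.
\item A \emph{Julia component} is a connected component of $\julia(f)$. Its image is again a Julia component. It is \emph{wandering} if it is not preperiodic.
\item Homeomorphisms preserve orientation, and $K(\phi)$ is the dilatation of $\phi$.
\item A statement about a sequence indexed by $n$ is meant for all large $n$.
\end{itemize}

\section{Introduction}

Let $\ratd$ be the space of rational maps of degree $d$, let $\modspace=\ratd/\psl$, and let $\cl(f)\subset\ratd$ be the set of maps quasiconformally conjugate to $f$. McMullen and Sullivan \cite{MS} parametrized this set as follows.

\begin{defi}
Let $\mathrm{Bel}(f)$ be the open unit ball in the space of $f$-invariant Beltrami differentials. Let $\mathrm{QC}(f)$ be the group of quasiconformal self-conjugacies of $f$, and $\mathrm{QC}_0(f)$ the subgroup of those joined to the identity by a uniformly quasiconformal isotopy in $\mathrm{QC}(f)$. Set
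$$\teich(f)=\mathrm{Bel}(f)/\mathrm{QC}_0(f),\qquad \Mod(f)=\mathrm{QC}(f)/\mathrm{QC}_0(f).$$
\end{defi}

Fix an invariant set of three periodic points, and let $\phi_\mu$ be the homeomorphism with Beltrami form $\mu$ fixing them. The map
$$\hat\Psi:\teich(f)\times\psl\to\ratd,\qquad ([\mu],M)\mapsto (M\phi_\mu)\circ f\circ(M\phi_\mu)^{-1}$$
is holomorphic, with image $\cl(f)$. It induces an injection $\Psi:\teich(f)/\Mod(f)\to\modspace$.

McMullen and Sullivan asked whether the parametrization is an immersion, and whether its image can accumulate on itself. The main theorem of Astorg \cite{Ast} answers the first question: $\hat\Psi$ is always an immersion. Other proofs are due to Epstein (unpublished) and Makienko \cite{Mak}. As for the second question, Branner \cite{Bra} found cubic polynomials with Cantor Julia set whose class winds around a solenoid; see also \cite{BH,DP}. It remains to understand when the immersion is an embedding, and what the image looks like when it is not.

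The fibers of $\hat\Psi$ are the orbits of the free action of $\Mod(f)$ by precomposition on the maps $M\phi_\mu$. Since $\hat\Psi$ is locally injective, the quotient by this action is a connected, second countable complex manifold of dimension $s=3+\dim\teich(f)$. We call it $\cl^\sharp(f)$. It is the set $\cl(f)$ with its Teichm\"uller topology, and it does not depend on the choice of $f$ in its class. The notation $\cl(f)$ will always refer to the topology induced by $\ratd$.

\begin{defi}
We say that $\Psi$ is an \emph{embedding} if the injective immersion $\cl^\sharp(f)\to\ratd$ is a homeomorphism onto $\cl(f)$.
\end{defi}

In that case $\cl(f)$ is a locally closed complex submanifold of $\ratd$. Passing to the quotient by $\psl$, we also see that $\Psi$ is a homeomorphism onto its image.

\begin{thmM}
Let $f$ be a rational map without Herman rings. Assume that $\julia(f)$ carries no invariant line field, or that $f$ is a Latt\`es map.
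\begin{itemize}
\item[$i)$] If no critical point of $f$ lies in a wandering Julia component, then $\Psi$ is an embedding.
\item[$ii)$] If $\Psi$ is not an embedding, then every point of $\cl(f)$ has a neighborhood in $\cl(f)$ homeomorphic to $B\times\mathbb{Q}$, where $B$ is a ball of $\C^s$. The slices $B\times\{t\}$ are holomorphic graphs over $B$ in a chart of $\ratd$, and are open in $\cl^\sharp(f)$.
\end{itemize}
\end{thmM}

The Julia sets in Branner's examples have zero area \cite{BH}. So the situation of $ii)$ occurs in degree three, and the condition in $i)$ cannot be dropped. Nothing is assumed about critical recurrence or local connectivity, and parabolic, Siegel and Cremer cycles are all allowed.

The central step is the following result, which holds whether or not $f$ has an invariant line field. The conjugacies $\phi_n$ are subject to no bound and to no marking.

\begin{thmA}
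Assume that $f$ has no Herman ring and no critical point in a wandering Julia component. Let $f_n=\phi_n\circ f\circ\phi_n^{-1}$ be rational maps, where $\phi_n$ is quasiconformal and $\dbar\phi_n=0$ almost everywhere on $\julia(f)$. If $f_n\to f$, then $f_n=\chi_n\circ f\circ\chi_n^{-1}$ for quasiconformal homeomorphisms $\chi_n\to\id$ with $K(\chi_n)\to1$.
\end{thmA}

We record two consequences of the Main Theorem.

\begin{coro}\label{cor:cases}
The map $\Psi$ is an embedding if $f$ is geometrically finite. It is also an embedding if $\julia(f)$ carries no invariant line field and either $\julia(f)$ is connected or $d=2$.
\end{coro}

\begin{coro}\label{cor:lift}
Let $f$ be as in the Main Theorem, with no condition on its critical points. Every continuous map from a locally connected space to $\cl(f)$ lifts locally to a continuous map into $\teich(f)\times\psl$.
\end{coro}

The closest earlier work is that of Lin, Shen and Wang \cite{LSW}, which extends a theorem of Lyubich \cite{Lyu} on quadratic-like maps. They prove that the \emph{local connected component} of the hybrid class of a generalized polynomial-like map is a submanifold. Like them, we apply the pigeonhole principle to boundary identifications along critical components, compare $f_m$ with $f_n$, and use a pull-back argument. The finiteness of such identifications goes back to \cite{DH,McM}. Here we control the whole class near a point, for rational maps, whose Julia components need not have polynomial-like neighborhoods. In another direction, Ji and Xie \cite{JX} showed that $\teich(f)/\Mod(f)$ is Carath\'eodory hyperbolic unless $f$ is a flexible Latt\`es map.

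Let us comment on the hypotheses. The assumption on line fields is conjectured always to hold. A proof has been announced by Ye, Chen and Zhao \cite{YCZ}. We do not use it; if it is confirmed, the Main Theorem applies to every rational map without Herman rings. We have not been able to treat Herman rings, because we cannot exclude that the rings of $f_n$ collapse as $f_n\to f$ in $\cl(f)$. Finally, we use once the recent theorem of Geyer \cite{Gey} and Okuyama \cite{Oku} that \emph{every Siegel disk of a rational map has a Brjuno rotation number}. A reader who prefers not to rely on these preprints may take this as a hypothesis on $f$.

Section \ref{sec:qc} collects the quasiconformal tools, and section \ref{sec:local} contains estimates near indifferent fixed points and for circle maps. Theorem A is proved in section \ref{sec:seq}, and the Main Theorem in section \ref{sec:main}.

\section{Quasiconformal maps close to the identity}\label{sec:qc}

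\subsection{Generalities}

\begin{defi}
A sequence of quasiconformal embeddings $\psi_n$ of a fixed open set into $\rs$ is \emph{asymptotically trivial} if $\psi_n\to\id$ locally uniformly and $K(\psi_n)\to1$. A sequence of circle homeomorphisms $q_n$ is asymptotically trivial if $q_n\to\id$ and $|q_n(I)|/|q_n(I')|\to1$ uniformly over adjacent arcs $I,I'$ of equal length.
\end{defi}

\begin{lem}\label{lem:three}
Let $(\psi_n)$ be asymptotically trivial on $U\subset\C$, and let $C\ge1$. Then
$$\frac{\psi_n(z)-\psi_n(a)}{\psi_n(y)-\psi_n(a)}=\frac{z-a}{y-a}+o(1)$$
uniformly for $a,y,z$ in a compact subset of $U$ with $y\ne a$ and $|z-a|\le C|y-a|$.
\end{lem}

\begin{proof}
Let the three points depend on $n$. If $|y-a|$ is bounded below, this follows from uniform convergence. If $|y-a|\to0$, view the left side as a function of $(z-a)/(y-a)$. It is an embedding of larger and larger disks into $\C$, it fixes $0$ and $1$, and its dilatation tends to $1$. So it tends to the identity.
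\end{proof}

Let $\ex(q):\D\to\D$ be the Douady--Earle extension of a circle homeomorphism $q$. It is a diffeomorphism, it is natural under pre- and postcomposition by automorphisms of $\D$, and $\ex(q)\to\id$ in $C^1_{\rm loc}$ when $q\to\id$ uniformly \cite{DE}.

\begin{lem}\label{lem:DE}
If $(q_n)$ is asymptotically trivial, so is $(\ex(q_n))$. Suppose moreover that $A_n,B_n$ are conformal embeddings such that $B_n\circ\ex(q_n)\circ A_n$ is defined on a fixed disk and tends to the identity there. Then its differential at the center tends to the identity.
\end{lem}

\begin{proof}
By the Beurling--Ahlfors theorem, the $q_n$ have extensions with dilatation tending to $1$. So for any automorphisms $M_n$ of $\D$ there are automorphisms $M_n'$ with $M_n'q_nM_n\to\id$. Then $M_n'\,\ex(q_n)M_n\to\id$ in $C^1_{\rm loc}$, which gives the first claim.

For the second, we may therefore assume that the disk is centered at $0$ and that $A_n(0)=0$. By Koebe's theorem, the maps $(\ex(q_n)\circ A_n-\ex(q_n)(0))/A_n'(0)$ converge along subsequences, in $C^1_{\rm loc}$, to univalent maps. The given maps are obtained from these by postcomposition with conformal maps, which then converge as well.
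\end{proof}

\subsection{Gluing}

The next two lemmas are standard.

\begin{lem}\label{lem:replace}
Let $E\subset\rs$ be a continuum with more than one point, and $\phi$ a quasiconformal homeomorphism of $\rs$ with $\dbar\phi=0$ almost everywhere on $E$. For each component $D$ of $\rs-E$, let $\theta^D:D\to\phi(D)$ be a $K$-quasiconformal homeomorphism with the same values as $\phi$ on the ideal boundary. Then the map equal to $\phi$ on $E$ and to $\theta^D$ on each $D$ is a $K$-quasiconformal homeomorphism.
\end{lem}

\begin{proof}
The maps $\phi^{-1}\theta^D$ are uniformly quasiconformal and fix the ideal boundary. So they move points a uniformly bounded hyperbolic distance in $D$, hence a spherical distance $O(\dist(z,E))$. The glued map is thus a homeomorphism. By Rickman's lemma \cite[Chapter I, Lemma 2]{DH}, it is quasiconformal and has the same derivatives as $\phi$ almost everywhere on $E$.
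\end{proof}

\begin{lem}\label{lem:patch}
Let $(\psi_n)$ be asymptotically trivial on a neighborhood $U$, not necessarily connected, of a compact set $P$. Then some asymptotically trivial sequence of homeomorphisms of $\rs$ agrees with $(\psi_n)$ on $P$.
\end{lem}

\begin{proof}
Let $w_n$ be the normalized homeomorphism of $\rs$ whose Beltrami form is that of $\psi_n$ on $U$ and $0$ elsewhere. Then $w_n\to\id$. The maps $\psi_nw_n^{-1}$ are holomorphic and tend to the identity on a fixed neighborhood of $P$. With a cutoff function, we obtain diffeomorphisms $v_n$ of $\rs$ that agree with them on a smaller neighborhood and tend to $\id$ in $C^1$. Take $v_n\circ w_n$.
\end{proof}

\subsection{The pull-back argument}

In the following version of the classical pull-back argument, the usual homotopy condition is not assumed.

\begin{prop}\label{prop:pullback}
Let $f_n\to f$ in $\ratd$, and assume that every $c\in\crit(f)$ is a limit of critical points $c_n$ of $f_n$ of the same multiplicity. Let $P$ be a compact set with at least three points and finitely many components, such that $\crit(f)\cup f(P)\subset P$ and $\bigcup_jf^{-j}(P)$ is dense. Let $(\psi_n)$ be an asymptotically trivial sequence of homeomorphisms of $\rs$ with $\psi_n(c)=c_n$ and $\psi_n\circ f=f_n\circ\psi_n$ on $P$. Then there is an asymptotically trivial sequence of conjugacies from $f$ to $f_n$.
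\end{prop}

\begin{proof}
Around each critical point $c$ and its image, choose charts in which $f$ is $z\mapsto z^k$, and charts converging to them in which $f_n$ is $z\mapsto z^k$. Choose a round disk about $c$ so small that either it meets $P$ only at $c$, or $P$ meets every circle centered at $c$ in the closed disk.

Outside these disks, the equation
$$f_n\circ\psi_n^1=\psi_n\circ f$$
has a unique solution $\psi_n^1$ close to the identity. It extends across the disks because $\psi_n(f(c))=f_n(c_n)$. We obtain an asymptotically trivial sequence of homeomorphisms with $K(\psi_n^1)=K(\psi_n)$.

We claim that $\psi^1_n=\psi_n$ on $P$. Outside the disks this holds by uniqueness. In a disk, the ratio $\omega_n=\psi_n^1/\psi_n$ is a $k$-th root of unity at each point of $P-\{c\}$. By lemma \ref{lem:three}, $\omega_n(z)/\omega_n(y)\to1$ uniformly for $|y|/2\le|z|\le|y|$. Starting from the boundary circle and halving the radius repeatedly, we get $\omega_n=1$ on $P-\{c\}$.

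Thus $\eta_n=\psi_n^{-1}\psi_n^1$ fixes $P$ pointwise. Let $P'$ be the union of the components of $P$ that are not points. Lemma \ref{lem:three} gives $\dist(\eta_n(z),z)=o(1)\dist(z,P')$ uniformly near $P'$. So, outside small fixed disks about the isolated points of $P$, the spherical segment from $z\notin P$ to $\eta_n(z)$ avoids $P$. In such a disk, write $\eta_n(z)=ze^{\ell_n(z)}$ with $\ell_n$ continuous off the center and small near the boundary, and use the paths $ze^{t\ell_n(z)}$. Interpolate between the two families of paths on an annulus where both are uniformly short. This yields a homotopy from $\psi_n^0=\psi_n$ to $\psi_n^1$ that is constant on $P$ and keeps $\rs-P$ outside $\psi_n(P)$.

The set $\psi_n(P)$ contains the critical values of $f_n$. So the homotopy lifts on $\rs-f^{-1}(P)$ to one starting at $\psi_n^1$. Paths of small diameter have lifts of small diameter, so the lift extends continuously, as a constant homotopy, to $f^{-1}(P)$. Its endpoint $\psi_n^2$ satisfies $f_n\circ\psi_n^2=\psi_n^1\circ f$ and has degree one. It is therefore a homeomorphism, with the same dilatation as $\psi_n$.

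Repeating this, we get $\psi_n^j$ with $f_n\circ\psi_n^{j+1}=\psi_n^j\circ f$ and $\psi_n^{j+1}=\psi_n^j$ on $f^{-j}(P)$. By compactness and density, $\psi_n^j$ converges as $j\to\infty$ to a conjugacy $\chi_n$. Since $K(\chi_n)\le K(\psi_n)$ and $\chi_n=\psi_n$ on $P$, the sequence $(\chi_n)$ is asymptotically trivial.
\end{proof}

\section{Indifferent fixed points and circle maps}\label{sec:local}

\subsection{Siegel points}

The following stability property is known \cite{Ris,ABC}. We include a short proof by R\"ussmann's iteration, as presented in \cite{Pos}.

\begin{lem}\label{lem:siegel}
Let $\lambda=e^{2i\pi\alpha}$ with $\alpha$ a Brjuno number. Let $G_n(z)=\lambda z+O(z^2)$ be holomorphic maps tending to $\lambda z$ locally uniformly on $\D$. Then any compact subset of $\D$ lies, for large $n$, in a disk on which $G_n$ is conformally conjugate to the rotation.
\end{lem}

\begin{proof}
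Put $\|\sum u_kz^k\|_r=\sum|u_k|r^k$. After rescaling, it suffices to show that $G=\lambda z+u$, with $u=O(z^2)$ and $\|u\|_1\le\epsilon$, is linearized by a map $\id+o(1)$ on a disk of radius $1-o(1)$ as $\epsilon\to0$.

Let $\Omega(N)=N^3\max_{1\le k\le N}|\lambda^k-1|^{-1}$. The Brjuno condition says that $\sum N^{-2}\log\Omega(N)<\infty$. Let $\epsilon_j=2^{-j}\epsilon$, and let $N_j$ be the largest integer with $\Omega(N_j)\epsilon_j\le1$. Then
$$\sum_j\frac1{N_j}=\sum_{N\ge N_0}\frac{\#\{j:N_j\le N\}}{N(N+1)}\le\sum_{N\ge N_0}\frac{1+\log_2\Omega(N+1)}{N^2}=o(1).$$
Set $r_0=1$ and $r_{j+1}=r_je^{-2/N_j}$. Suppose that $\|u\|_{r_j}\le\epsilon_j$, and write $N=N_j$. Let $\tilde u$ be the truncation of $u$ at degree $N$, and solve $v(\lambda z)-\lambda v(z)=\tilde u(z)$ with $v=O(z^2)$. Then $\|v\|_{r_j}\le N^{-3}$ and $\|v'\|_{r_j}\le2N^{-2}$. Conjugating by $H_j=\id+v$ gives $\lambda z+u^+$, where
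$$u^+=(u-\tilde u)+(u\circ H_j-u)-\big(v(\lambda z+u^+)-v(\lambda z)\big).$$
In the norm of radius $r_{j+1}$, the first term is at most $e^{-2}\epsilon_j$ and the second is $O(N^{-2})\epsilon_j$. The third is $2N^{-2}$-Lipschitz in $u^+$ on the ball of radius $\epsilon_j/2$. The contraction principle gives $\|u^+\|_{r_{j+1}}\le\epsilon_{j+1}$. The compositions $H_0\circ\dots\circ H_j$ converge on the disk of radius $\lim r_j=1-o(1)$ to the required map.
\end{proof}

\subsection{Parabolic points}

Let $G_n\to G$ be holomorphic near $0$, with
$$G(z)=z+az^{\nu+1}+\cdots,\qquad G_n(z)=z+a_nz^{\nu+1}+\cdots,\qquad a\neq0.$$
Around an attracting direction of $G$ we use the coordinate $w=-1/(\nu az^\nu)$. For $0<\beta\le\pi/2$, let $\Sigma(R,\beta)=\{|\arg(w-R)|<\beta\}$.

\begin{lem}\label{lem:para}
\begin{itemize}
\item[$i)$] For large $R$ and $n$, the sector $\Sigma(R,\beta)$ is forward invariant under $G$ and $G_n$, and the orbits in it tend to $0$.
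\item[$ii)$] If $z\neq0$ is near $0$, $G^j(z)\to0$ and $z_n\to z$, then $G_n^j(z_n)/G^j(z)\to1$ uniformly in $j\ge0$.
\item[$iii)$] Suitably normalized Fatou coordinates $\Phi_n$ of $G_n$ converge to a Fatou coordinate $\Phi$ of $G$. Let $\tau_n$ be diffeomorphisms of $\C$ that commute with the unit translation and tend to $\id$ uniformly in $C^1$. For large $R$, the map $h_n=\Phi_n^{-1}\tau_n\Phi$ is defined on $\Sigma(R,\pi/3)$ and conjugates $G$ to $G_n$. In the coordinate $z$, we have $h_n(z)/z\to1$ and $Dh_n\to\id$ uniformly on this sector.
\end{itemize}
\end{lem}

\begin{proof}
We have $G_n(w)=w+1+\epsilon_n(w)$ with $|\epsilon_n(w)|\le|a_n/a-1|+C|w|^{-1/\nu}$, and similarly for $G$. This gives $i)$.

For $ii)$, fix $\epsilon>0$. At some time $j_0$, the orbit of $z$ enters a sector where the errors are less than $\epsilon$. For $j\ge j_0$, the $w$-coordinates of the two orbits differ by at most $o(1)+2\epsilon(j-j_0)$, and their real parts exceed $R+(1-\epsilon)(j-j_0)$. This gives $ii)$.

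The $\Phi_n$ are univalent on a fixed half-plane $\Sigma(R_0,\pi/2)$. Koebe's theorem and the equation $\Phi_n(G_n(w))-\Phi_n(w)=1$ show that $\Phi_n'(w)\to1$ as $n$ and $\mathrm{Re}\,w$ tend to infinity. Normalized at one point, the $\Phi_n$ form a normal family whose only limit is $\Phi$. Hence $\Phi_n'-\Phi'\to0$ uniformly on $\Sigma(R,\pi/3)$ for $R>R_0$, and $\tau_n\Phi(w)-\Phi_n(w)=o(1)|w|$ there. By Koebe's theorem again, $h_n$ is defined, $h_n(w)=w+o(1)|w|$ and $Dh_n\to\id$. These estimates pass to the coordinate $z$.
\end{proof}

\subsection{Circle maps}

In the next lemma we use an angular coordinate near $\T$. For a finite set $\Pi\subset\T$ and a point or arc $I$, put $\delta_\Pi(I)=\min(1,\dist(I,\Pi))$, with $\delta_\emptyset=1$.

\begin{lem}\label{lem:circle}
Let $F_n\to F$ be holomorphic on a neighborhood of $\T$. Assume that these maps preserve $\T$, have no critical point on it, and are topologically conjugate on it to $z\mapsto z^k$, $k\ge2$. Let $q_n\to\id$ conjugate $F$ to $F_n$ on $\T$. Let $\Pi\subset\T$ be a set of parabolic fixed points of $F$, and write $\delta=\delta_\Pi$ and $\delta_n=\delta_{q_n(\Pi)}$. Assume that:
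\begin{itemize}
\item[$a)$] for $a\in\Pi$, the fixed points $a$ and $q_n(a)$ have the same multiplicity;
\item[$b)$] for some $c>0$ and all $x\in\T$, every inverse branch at $x$ of an iterate of $F_n|_\T$ extends univalently to the disk of center $x$ and radius $c\,\delta_n(x)$, and the same holds for $F$ and $\delta$.
\end{itemize}
Then $(q_n)$ is asymptotically trivial.
\end{lem}

\begin{proof}
Let $a\in\Pi$. Every $x\ne a$ on $\T$ near $a$ is the image of a point in one of two compact fundamental arcs under an iterate of the local inverse of $F$. Lemma \ref{lem:para} $ii)$, applied to the local inverses, shows that $(q_n(x)-q_n(a))/(x-a)\to1$ uniformly near $a$. Together with $q_n\to\id$, this gives, for each $\epsilon>0$,
\begin{equation}\label{eq:large}
\frac{\delta_n(q_n(x))}{\delta(x)}\to1,\qquad\frac{|q_n(I)|}{|I|}\to1,
\end{equation}
uniformly over $x\in\T-\Pi$ and over arcs with $|I|\ge\epsilon\,\delta(I)$.

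Fix a small $\epsilon$, and call an arc $L$ \emph{short} if $|L|<\epsilon\,\delta(L)$. A short arc is contained in one for which equality holds. So \eqref{eq:large} gives $|q_n(L)|\le2\epsilon\,\delta_n(q_n(L))$ for all short arcs.

Let $I,I'$ be adjacent arcs of equal length, and $L=I\cup I'$. If $L$ is not short, \eqref{eq:large} applies to $I$ and $I'$ with $\epsilon/4$. Otherwise, let $j\ge1$ be the first time at which $F^j(L)$ is not short. By $b)$ and Koebe's theorem, $F^{j-1}$ has distortion $1+O(\epsilon)$ on $L$, and so has $F_n^{j-1}$ on $q_n(L)$. The last iterate acts on arcs of length $O(\epsilon)$, so the same holds for $F^j$ and $F_n^j$. Now \eqref{eq:large} applies to $F^j(I)$ and $F^j(I')$ with $\epsilon/4$. Therefore
$$\frac{|q_n(I)|}{|q_n(I')|}=(1+O(\epsilon))\frac{|q_nF^j(I)|}{|q_nF^j(I')|}=1+O(\epsilon)+o(1)$$
uniformly. As $\epsilon$ is arbitrary, the lemma follows.
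\end{proof}

\section{Convergent sequences in a conjugacy class}\label{sec:seq}

In this section $f$ has no Herman ring, and $f_n=\phi_n\circ f\circ\phi_n^{-1}$ is a sequence of $\cl(f)$ tending to $f$. The other hypotheses of Theorem A are not needed before subsection \ref{sub:gaps}.

\subsection{Counting marked points}

Call a point \emph{marked} if it lies in the grand orbit of a critical or periodic point. The set of marked points is the increasing union of the finite sets
$$X_N(f)=f^{-N}\Big(\mathrm{Fix}(f^{N!})\cup\bigcup_{0\le j\le 2N}f^j(\crit(f))\Big).$$
By continuity of roots, $X_N(f_n)\to X_N(f)$ in the Hausdorff topology. These sets have the same cardinality, because $X_N(f_n)=\phi_n(X_N(f))$. So each $x\in X_N(f)$ has a unique \emph{continuation} $x_n\in X_N(f_n)$ tending to $x$, and $x\mapsto x_n$ is a bijection. It respects the dynamics, local degrees, and multiplicities of periodic points. In general $x_n\neq\phi_n(x)$.

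A property of tuples of marked points \emph{persists} if, whenever a tuple has it for $f$, its continuation has it for $f_n$ for large $n$.

\begin{lem}\label{lem:count}
If a property is invariant under quasiconformal conjugacy and persists, then its negation persists.
\end{lem}

\begin{proof}
For large $n$, continuation injects the set of tuples of $X_N(f)$ having the property into the corresponding set for $f_n$. These finite sets have the same cardinality, so the injection is onto.
\end{proof}

\begin{lem}\label{lem:persist}
Attracting, superattracting, parabolic and Siegel cycles continue to cycles of the same kind, with the same multiplier in the last two cases. The Koenigs, B\"ottcher and Fatou coordinates converge, and so do the Riemann maps of the Siegel disks. Every compact subset of $\fatou(f)$ lies in $\fatou(f_n)$. A marked point $x$ is in $\julia(f)$ if and only if $x_n\in\julia(f_n)$.
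\end{lem}

\begin{proof}
The attracting and superattracting cases are classical, since local degrees are preserved. A parabolic point continues to a fixed point of the same iterate with the same multiplicity, so lemma \ref{lem:para} applies.

Let $\lambda$ be the multiplier of a Siegel cycle. Its rotation number is a Brjuno number \cite{Gey,Oku}. So every cycle of multiplier $\lambda$ is a Siegel cycle, and being periodic with multiplier $\lambda$ is a conjugacy invariant property. Its negation persists by continuity, hence the property itself persists. By lemma \ref{lem:siegel}, compact subsets of the Siegel disk lie in the Siegel disk of $f_n$. Since repelling cycles persist, $\julia(f)\subset\liminf\julia(f_n)$. So the disks converge in the sense of Carath\'eodory.

The claim on compact sets now follows from Sullivan's theorem and the classification of Fatou components. The last claim follows from lemma \ref{lem:count}.
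\end{proof}

If a Julia component $E$ contains a marked point $x$, let $E_n$ be the Julia component of $f_n$ containing $x_n$.

\begin{lem}\label{lem:comp}
We have $\limsup E_n\subset E$. A marked point $y$ lies in $E$ if and only if $y_n\in E_n$. Two marked points lie in the same component of $\rs-E$ if and only if their continuations lie in the same component of $\rs-E_n$.
\end{lem}

\begin{proof}
A Hausdorff limit of the $E_n$ is a continuum containing $x$. It lies in $\julia(f)$ by lemma \ref{lem:persist}, hence in $E$. It follows that two invariant properties persist: ``$x$ and $y$ lie in different Julia components'', and ``$x$ is in the Julia set, and $y,z$ can be joined by a path avoiding the Julia component of $x$''. Apply lemma \ref{lem:count} to both.
\end{proof}

\subsection{Conjugacies in the Fatou set}

In each cycle of Fatou components, of period $p$, choose one component and an open set $V_0$ in it with $f^p(V_0)\subset V_0$. According to the kind of cycle, we take a small round disk in the Koenigs or B\"ottcher coordinate, a sector $\Sigma(R,\pi/3)$ with $R$ large, or the whole Siegel disk. Let $V$ be the union of all the sets $f^i(V_0)$, $0\le i<p$. Every orbit in $\fatou(f)$ enters $V$.

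\begin{prop}\label{prop:fatou}
There are an asymptotically trivial sequence $h_n:V\to\rs$ and an integer $j_0$ such that:
\begin{itemize}
\item[$i)$] $h_n\circ f=f_n\circ h_n$, and $h_n(f^j(c))=f_n^j(c_n)$ for $c\in\crit(f)\cap\fatou(f)$ and $j\ge j_0$;
\item[$ii)$] $h_n\to\id$ in $C^1_{\rm loc}$ away from the periodic points;
\item[$iii)$] on the sectors at a parabolic point $x$, in a chart centered at $x$ and its translate centered at $x_n$, we have $h_n(z)/z\to1$ and $Dh_n\to\id$ uniformly;
\item[$iv)$] if $V_0$ is a Siegel disk, $h_n$ maps it onto its continuation, and its ideal boundary values can be any prescribed sequence of rotations tending to $\id$.
\end{itemize}
\end{prop}

\begin{proof}
It suffices to construct $h_n$ on $V_0$, conjugating $f^p$ to $f_n^p$, and to extend it by $h_n\circ f^i=f_n^i\circ h_n$. The map $f^i$ is injective on $V_0$ except in the superattracting case. In that case its fibers are the orbits of a finite group of rotations, and our $h_n$ will commute with rotations.

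Choose a point of $V_0$ on each critical orbit that meets $V_0$, and call $A$ the resulting finite set. We need $h_n(y)=y_n$ for $y\in A$. This is automatic at the center of a disk, which we discard from $A$. Write $\zeta,\zeta_n$ for the coordinates of lemma \ref{lem:persist}.

\smallskip
$a)$ \emph{Attracting and parabolic cycles.} In the attracting case, let $\lambda_n\to\lambda$ be the multipliers, and choose complex numbers $s_n\to0$ with $\lambda|\lambda|^{s_n}=\lambda_n$. Put $L_n(z)=z|z|^{s_n}$. In the parabolic case put $L_n=\id$. We take $h_n=\zeta_n^{-1}L_n\tau_n\zeta$, where $\tau_n$ lifts a diffeomorphism of the quotient torus or cylinder. This diffeomorphism is supported near the image of $A$, tends to $\id$ in $C^1$, and is chosen so that $h_n(y)=y_n$. The conditions are compatible: two points of $A$ with the same image satisfy an orbit relation, and so do their continuations. Lemma \ref{lem:para} gives $iii)$.

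\smallskip
$b)$ \emph{Superattracting and Siegel cycles.} A conjugacy carries a Siegel disk, or a round B\"ottcher disk, onto a disk of the same kind, and commutes with rotations in these coordinates. Indeed, the rotation group is the closure of the iterates of $f^p$ in the first case, and of their deck groups in the second.

We claim that if $y,y'\in A$ and $|\zeta(y)|=|\zeta(y')|$, then
\begin{equation}\label{eq:ratio}
\zeta_n(y_n')/\zeta_n(y_n)=\zeta(y')/\zeta(y).
\end{equation}
The property ``for some $j$, the $j$-th iterates of the two points lie on different circles of one such disk'' is invariant and persists. So its negation persists, and $y_n,y_n'$ lie on one circle. The left side of \eqref{eq:ratio} is then equal to the corresponding ratio for the points $\phi_n^{-1}(y_n)$ and $\phi_n^{-1}(y'_n)$, which lie in a fixed set $X_N(f)$. So it takes finitely many values. It converges to the right side, which proves the claim.

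In the coordinates $\zeta$ and $\zeta_n$, we take $h_n(z)=z\exp u_n(\log|z|)$, where $u_n$ is smooth and complex-valued, $u_n\to0$ locally uniformly and $u_n'\to0$ uniformly. The conditions $h_n(y)=y_n$ prescribe values tending to $0$ at finitely many points, and they are compatible by \eqref{eq:ratio}. For a Siegel disk we also prescribe the purely imaginary value $u_n(0)$, which gives $iv)$. For a superattracting point of local degree $k$, we choose $A$ inside one fundamental annulus and require $u_n(kt)=ku_n(t)$, so that $h_n$ commutes with $z\mapsto z^k$.
\end{proof}

\subsection{Gaps}\label{sub:gaps}

From now on we assume all the hypotheses of Theorem A. It is enough to prove its conclusion along a subsequence of any given subsequence, so we extract freely. If $\julia(f)=\rs$, the $\phi_n$ are M\"obius maps with $\phi_n(X_N(f))\to X_N(f)$. A subsequence converges to a M\"obius map $\phi$ commuting with $f$, and we take $\chi_n=\phi_n\phi^{-1}$. So we may assume that $\fatou(f)$ is nonempty, hence dense.

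Let $E$ be a preperiodic Julia component with more than one point. A \emph{gap} of $E$ is a component $D$ of $\rs-E$. It is simply connected, and it determines $E$. It contains a Fatou component, hence a marked point $z_D\in\fatou(f)$. If $D$ is a periodic Siegel disk, we take its center for $z_D$. Let $\pi_D:\D\to D$ be a Riemann map sending $0$ to $z_D$.

The set $f^{-1}(f(E))$ has finitely many components, and $E$ is one of them. So $f$ maps a collar $\pi_D(\{r<|z|<1\})$ into a gap $f_*D$ of $f(E)$. By reflection,
$$F^D=\pi_{f_*D}^{-1}\circ f\circ\pi_D$$
extends to an analytic covering of $\T$ without critical points. If $D$ is disjoint from $\crit(f)\cup f^{-1}(f(E))$, then $f:D\to f_*D$ is an isomorphism. This excludes only finitely many gaps of $E$.

\begin{thm}[McMullen {\cite[Theorem 3.4 and its proof]{McM}}]\label{th:mcm}
Let $E$ be a Julia component with more than one point and $f^p(E)=E$. There are a rational map $\tilde f$ of degree at least two and a quasiconformal homeomorphism of $\rs$ that maps $E$ onto $\julia(\tilde f)$ and conjugates $f^p$ to $\tilde f$, both on $E$ and on the ideal boundaries of its gaps.
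\end{thm}

We draw three consequences. Preperiodic points are dense in every preperiodic Julia component $E$, so $E_n\to E$ by lemma \ref{lem:comp}. By Sullivan's theorem for $\tilde f$, every gap of $E$ is preperiodic under $f_*$, and only finitely many are periodic. Finally, the return map to the ideal boundary of a periodic gap is topologically conjugate to an irrational rotation or to $z\mapsto z^k$ with $k\geq2$.

Let $Y$ be the union of the Julia components that meet the forward orbit of a critical point or contain a periodic point of period at most $N_0$. It is forward invariant and, by our hypothesis, has \emph{finitely many components}. We take $N_0$ so large that $Y$ contains at least three points, all parabolic cycles, and the boundaries of all periodic Siegel disks. In what follows, gaps are gaps of components of $Y$.

Let $\gaps$ be the finite set formed by the gaps meeting $X_{N_1}(f)$ and their iterates under $f_*$. We take $N_1$ so large that $\gaps$ contains all periodic gaps, all gaps on which $f$ is not an isomorphism onto a gap, and at least one gap of each component of $Y$ that is not a point. Define $Y_n$ and $\gaps_n$ in the same way for $f_n$, with the same $N_0$ and $N_1$. They are the images of $Y$ and $\gaps$ under $\phi_n$.

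For a gap $D$ of $E$, let $D_n$ be the gap of $E_n$ containing the continuation of $z_D$. Since $E_n\to E$, suitably normalized Riemann maps $\pi_{D,n}$, centered at that continuation, converge to $\pi_D$. By lemma \ref{lem:comp}, a marked point is in $D$ if and only if its continuation is in $D_n$. The components of $f_n^{-1}(f_n(E_n))$ are the continuations of those of $f^{-1}(f(E))$, so those lying in $D_n$ stay in a compact subset of $D$. The same holds for the preimages in $D_n$ of the continuation of $z_{f_*D}$. Hence $(f_n)_*D_n=(f_*D)_n$, and the corresponding map $F_n^D$ is defined and does not vanish on a collar independent of $n$. By reflection and the maximum principle,
$$F_n^D\to F^D\quad\text{on a fixed neighborhood of }\T.$$

We also see that $D\mapsto D_n$ is a bijection from $\gaps$ to $\gaps_n$. After extraction, there is a permutation $\sigma$ of $\gaps$, independent of $n$, with $\phi_n(\sigma D)=D_n$. Let $b_n^D:\T\to\T$ be the boundary values of $\pi_{D,n}^{-1}\circ\phi_n\circ\pi_{\sigma D}$. Then
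\begin{equation}\label{eq:b}
b_n^{f_*D}\circ F^{\sigma D}=F_n^D\circ b_n^D.
\end{equation}
Although $K(\phi_n)$ may be unbounded, these boundary values are controlled.

\begin{prop}\label{prop:boundary}
After extraction, for every $D\in\gaps$, the maps $b_n^D$ converge uniformly to a homeomorphism $b^D$, and the sequence $q_n^D=b_n^D\circ(b^D)^{-1}$ is asymptotically trivial. Moreover $q_n^{f_*D}\circ F^D=F_n^D\circ q_n^D$.
\end{prop}

\begin{proof}
The last identity follows from \eqref{eq:b} and its limit. If the conclusion holds for $f_*D$, it holds for $D$ after extraction. Indeed, $b_n^D$ is one of finitely many lifts of $b_n^{f_*D}$, and $F^D$, $F_n^D$ have uniformly small distortion on small arcs. So we may assume that $D$ is periodic.

Let $p$ be a common multiple of the periods of $D$ and of all periodic Fatou components. Put $g=f^p$ and $g_n=f_n^p$, and let $F$ and $F_n$ be the circle maps they induce for $D$ and $D_n$. Then $F_n\to F$ near $\T$.

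Let $S$ be the closure of the union of the forward $f$-orbits of $z_D$ and of the critical points. Define $S_n$ likewise for $f_n$. We first make an observation. Suppose that a disk $W$ centered on $\T$, in the angular coordinate, misses $\pi_D^{-1}(S)$. Then \emph{every inverse branch of an iterate of $F|_\T$ extends univalently to $W$}. Indeed, near $\T$ such a branch is given by an inverse branch of an iterate of $g$. This branch continues univalently to the simply connected set $\pi_D(W\cap\D)$, which contains no critical value. Its image avoids $E$ and $z_D$, so it lies in $D-\{z_D\}$, and we can reflect. The same holds for $F_n$.

Next we locate $S\cap D$. We have $S\cap\julia(f)\subset Y$, and $Y\cap D$ is compact. The rest of $S$ comes from finitely many $g$-orbits of marked points of $\fatou(f)$. Each eventually lies in a $g$-invariant Fatou component, which is contained in $D$ or disjoint from it. Such an orbit in $D$ is relatively compact in $D$, unless it tends to a parabolic point of $E$. In the latter case we call it a \emph{tail}. Seen in $\D$, a tail is eventually an $F$-orbit tending to $\T$. Its hyperbolic steps are bounded by the Schwarz lemma, so its Euclidean steps tend to $0$. Its accumulation set is therefore connected and consists of fixed points of $F$. So each tail converges to a fixed point of $F$ on $\T$.

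\smallskip
$a)$ \emph{The case where $F$ has degree one.} There is no fixed point, hence no tail. So the branches of $F^{-j}$ extend univalently to disks of a fixed radius. By Koebe's theorem, the circle diffeomorphisms $F^{-j}$ have uniformly bounded distortion, so their derivatives are uniformly bounded above and below. Hence all the $F^j$ are defined on a fixed thin collar, and they change the distance to $\T$ by a bounded factor.

The corresponding collar of $D$ thus lies in a $g$-invariant Fatou component, and its orbits stay in compact subsets of $D-S$. Attracting and parabolic cycles belong to $S$, so this component is a rotation domain, hence a Siegel disk. It contains a collar of $D$ and avoids $E$, so it equals $D$. The same applies to $\sigma D$, and so to $D_n$. Thus the $b_n^D$ are rotations, and we extract a convergent subsequence.

\smallskip
$b)$ \emph{The case where $F$ has degree $k\geq2$.} Let $\tilde F$ be the circle map induced by $g$ for $\sigma D$, and $x$ one of its fixed points. After extraction, $b_n^D(x)$ tends to a fixed point $x'$ of $F$. Then $b_n^D$ converges on each set $\tilde F^{-j}(x)$ to a bijection onto $F^{-j}(x')$ preserving the cyclic order. Both families of sets have dense union, so $b_n^D$ converges uniformly to a homeomorphism. The maps $q_n=q_n^D$ tend to $\id$ and conjugate $F$ to $F_n$.

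Let $\Pi$ be the set of limits of tails. It remains to check the hypotheses of lemma \ref{lem:circle}. A point $a\in\Pi$ is topologically repelling on $\T$ and attracts an orbit from $\D$. So it is parabolic, and its attracting directions are transverse to $\T$.

The fixed points of $g_n$ in $D_n$ are the continuations of those of $g$ in $D$. So $F_n$ has no fixed point in a fixed collar inside $\D$, nor in its reflection. On $\T$, its only fixed point near $a$ is $q_n(a)$. By Hurwitz's theorem, $a$ and $q_n(a)$ have the same multiplicity. This is hypothesis $a)$.

Finally we locate $S_n\cap D_n$. The set $Y_n\cap D_n$ stays in a compact subset of $D$. Let $y$ be a marked point in a $g$-invariant Fatou component. Then $y_n$ lies in a $g_n$-invariant Fatou component, which meets $D_n$ only if $y\in D$. By lemmas \ref{lem:para} and \ref{lem:persist}, the orbit of $y_n$ stays close to the closure of the orbit of $y$. So it stays in a compact subset of $D$, unless the orbit of $y$ is a tail. For a tail tending to $a$, apply lemma \ref{lem:para} $ii)$ to $F_n\to F$. It shows that the orbit of $y_n$, seen in $\D$, lies after a fixed time in a Stolz angle of fixed aperture at $q_n(a)$.

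Hence there is $c>0$ such that the disks of center $x\in\T$ and radius $c\,\delta_n(x)$ miss $\pi_{D,n}^{-1}(S_n)$, and likewise for $f$. The observation above gives hypothesis $b)$.
\end{proof}

\subsection{Proof of Theorem A}

For $D\in\gaps$, define $\theta_n^D:D\to D_n$ by
$$\theta_n^D=\pi_{D,n}\circ\ex(q_n^D)\circ\pi_D^{-1},$$
unless $D$ is a periodic Siegel disk. In that case take $\theta_n^D=h_n$, with the boundary rotations in proposition \ref{prop:fatou} chosen to be $q_n^D$. This choice is consistent along the cycle, by the last identity of proposition \ref{prop:boundary}. All these sequences are asymptotically trivial. Put $K_n=\max_DK(\theta_n^D)$.

\smallskip
\emph{Step 1: a conjugacy on $Y$.} Let $E$ be a component of $Y$ with more than one point. The map $\phi_n\phi_m^{-1}$ conjugates $f_m$ to $f_n$ and is conformal almost everywhere on $\julia(f_m)$. For $D\in\gaps$ it maps $D_m$ to $D_n$, so it maps $E_m$ to $E_n$. Its ideal boundary values on $D_m$ are $b_n^D(b_m^D)^{-1}=q_n^D(q_m^D)^{-1}$, which are those of $\theta_n^D(\theta_m^D)^{-1}$.

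Any other gap of $E_m$ is mapped isomorphically by an iterate of $f_m$ onto some $D_m\in\gaps_m$. Its image under $\phi_n\phi_m^{-1}$ is mapped isomorphically onto $D_n$ by the same iterate of $f_n$. Pulling back $\theta_n^D(\theta_m^D)^{-1}$, we get a $K_mK_n$-quasiconformal map on that gap with the boundary values of $\phi_n\phi_m^{-1}$. Lemma \ref{lem:replace} now gives a $K_mK_n$-quasiconformal homeomorphism $\psi^E_{m,n}$ of $\rs$, equal to $\phi_n\phi_m^{-1}$ on $E_m$.

Fix $n$ and let $m\to\infty$. On each gap $D\in\gaps$ of $E$, the maps $\psi_{m,n}^E$ tend to $\theta_n^D$. So along a subsequence, which we take common to all $E$, they converge to a $K_n$-quasiconformal homeomorphism $\psi_n^E$ equal to $\theta_n^D$ on these gaps. The sequence $(\psi_n^E)$ is asymptotically trivial, since $K_n\to1$ and it tends to $\id$ on an open set. Because $E_m\to E$, we have
\begin{equation}\label{eq:conjY}
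\psi_n^{f(E)}\circ f=f_n\circ\psi_n^E\quad\text{on }E.
\end{equation}
If $x\in X_N(f)\cap E$, then $\psi_n^E(x)=\lim_m\phi_n\phi_m^{-1}(x_m)$ belongs to $X_N(f_n)$ and is close to $x$. So $\psi_n^E(x)=x_n$.

If a component $E$ of $Y$ is a single point $x$, let $\psi_n^E\to\id$ be M\"obius maps sending $x$ to $x_n$. Then \eqref{eq:conjY} holds for all components of $Y$.

\smallskip
\emph{Step 2: the parabolic sectors.} Let $x\in E$ be a parabolic periodic point, and use charts centered at $x$ and $x_n$. We claim that, uniformly on the sectors of $V$ at $x$,
\begin{equation}\label{eq:linear}
\psi_n^E(z)/z\to1,\qquad D\psi_n^E\to\id.
\end{equation}
This is clear if $E=\{x\}$. Otherwise, let $G$ be the local inverse at $x$ of an iterate of $f$ tangent to the identity, and $G_n$ its analogue for $f_n$. A point $y\in E-\{x\}$ close to $x$ lies in a repelling petal. So the points $y_j=G^j(y)$ tend to $x$, with $y_{j+1}/y_j\to1$. They lie in $E$, since $E$ is isolated among the components of its preimage. By \eqref{eq:conjY} we have $\psi_n^E(y_j)=G_n^j(\psi_n^E(y))$. Lemma \ref{lem:para} $ii)$ then gives $\psi_n^E(y_j)/y_j\to1$ uniformly in $j$. Lemma \ref{lem:three} extends this to all $z$ near $0$.

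Each sector lies in a periodic gap $D$ of $E$ that is not a Siegel disk, so $\psi_n^E$ is given there by a Douady--Earle extension. Each point $z$ of the sector is the center of a disk in $D$ of radius comparable to $|z|$. For any sequence $z_n$ in the sector, apply lemma \ref{lem:DE} to $t\mapsto\psi_n^E(z_nt)/z_n$ near $t=1$. This proves \eqref{eq:linear}.

In each sector $f^i(\Sigma(R,\pi/3))$, choose a smooth cutoff function $\kappa$ with $|D\kappa|=O(1/|z|)$. We take it equal to $1$ on $f^i(\Sigma(R+1,\pi/4))$ and equal to $0$ near each boundary point other than the vertex. On the sector, replace $\psi_n^E$ by
$$\psi_n^E+\kappa\,(h_n-\psi_n^E).$$
By \eqref{eq:linear} and proposition \ref{prop:fatou} $iii)$, the new map still satisfies \eqref{eq:linear}. It is a proper local homeomorphism from $\rs-\{x\}$ to $\rs-\{x_n\}$, hence a homeomorphism. The new sequence is asymptotically trivial, equals $h_n$ on the smaller sectors, and is unchanged on $E$ and on the Siegel disks.

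\smallskip
\emph{Step 3: conclusion.} Let $C$ be a forward invariant compact set made of the closures of the periodic Siegel disks, closed disks in $V$ about the attracting and superattracting periodic points, and the closures of the sectors $f^i(\Sigma(R',\pi/4))$ with $R'>R+1$. We take these last disks and sectors so small that they contain no nonperiodic point $f^j(c)$ with $c\in\crit(f)$ and $j<j_0$. Then $h_n$ sends every point of a critical orbit in $C\cap\fatou(f)$ to its continuation. On a cycle of Siegel disks, this uses the injectivity of $f_n$ on the cycle.

Let $P$ be the union of $Y$, $C$ and the forward orbits of the critical points. It is compact and forward invariant, and its preimages cover the dense set $\fatou(f)$. It has finitely many components, of three kinds:
\begin{itemize}
\item a component $E$ of $Y$ with the sectors and Siegel disks attached to it, near which we use $\psi_n^E$;
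\item a closed disk about an attracting or superattracting point, near which we use $h_n$;
\item a single point $y$ of a critical orbit, near which we use M\"obius maps that tend to $\id$ and send $y$ to $y_n$.
\end{itemize}
Lemma \ref{lem:patch} gives an asymptotically trivial sequence of homeomorphisms of $\rs$ agreeing with these maps on $P$. They conjugate $f$ to $f_n$ on $P$ and send each critical point $c$ to $c_n$. Proposition \ref{prop:pullback} completes the proof of Theorem A. \qed

\section{Proof of the main theorem}\label{sec:main}

The hypotheses of the Main Theorem are invariant under quasiconformal conjugacy. So what we prove at $f$ holds at every point of $\cl(f)$.

\begin{proof}[Proof of the Main Theorem, part $i)$]
Let $f_n\to f$ in $\cl(f)$. If $f$ has no invariant line field, every quasiconformal conjugacy from $f$ to $f_n$ is conformal almost everywhere on $\julia(f)$, and Theorem A applies. If $f$ is a Latt\`es map, apply proposition \ref{prop:pullback} to the finite union $P$ of the critical orbits, with diffeomorphisms sending each point of $P$ to its continuation. In both cases we get an asymptotically trivial sequence of conjugacies, so $f_n\to f$ in $\cl^\sharp(f)$.
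\end{proof}

For part $ii)$, we show that the deformations of $f$ can be followed on nearby maps of its class.

\begin{prop}\label{prop:follow}
Assume that $f$ has no Herman ring and no invariant line field. There are a ball $W\subset\C^s$ and a holomorphic chart $\Theta:W\to\cl^\sharp(f)$, with $\Theta(0)=f$, having the following property. For every sequence $f_n\to f$ in $\cl(f)$, there are holomorphic maps $\Theta_n:W\to\cl^\sharp(f)$ with $\Theta_n(0)=f_n$ that converge locally uniformly to $\Theta$ as maps into $\ratd$.
\end{prop}

\begin{proof}
Choose $\mu_1,\dots,\mu_{s-3}\in\mathrm{Bel}(f)$ projecting to a basis of $T_0\teich(f)$. For $\sum|b_i|<1/2$, let $\phi_b$ be the normalized homeomorphism with Beltrami form $\sum b_i\mu_i$. The map $\Theta(b,M)=(M\phi_b)\circ f\circ(M\phi_b)^{-1}$ is a chart near $(0,\id)$.

Push the conformal structure $\mu_i|_V$ forward by the map $h_n$ of proposition \ref{prop:fatou}. Spread it by pull-back to the preimages of $h_n(V)$, and extend it by $0$. This defines $\mu_{i,n}\in\mathrm{Bel}(f_n)$. Since $h_n\to\id$ in $C^1_{\rm loc}$ off a finite set, $\mu_{i,n}\to\mu_i$ in measure on $V$. Since every orbit of $\fatou(f)$ enters $V$, the same holds on $\fatou(f)$. Define $\phi_{b,n}$ and $\Theta_n$ from $f_n$ and the $\mu_{i,n}$ by the same formulas, with the same normalization.

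Let $b_n\to b$, and let $\phi$ be a limit of the uniformly quasiconformal maps $\phi_{b_n,n}$. Then $\phi\circ f\circ\phi^{-1}$ is a uniform limit of rational maps, so the Beltrami form of $\phi$ is $f$-invariant. It therefore vanishes almost everywhere on $\julia(f)$, as do the $\mu_i$. On the open set $\fatou(f)$ it equals $\sum b_i\mu_i$, because a subsequence of the Beltrami forms converges to this one almost everywhere there \cite[Theorem IV.5.2]{LV}. Hence $\phi=\phi_b$, and $\Theta_n\to\Theta$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part $ii)$]
By part $i)$ we may assume that $f$ has no invariant line field. By Astorg's theorem, there are holomorphic coordinates $(u,v)\in\C^s\times\C^{2d+1-s}$ on $\ratd$, centered at $f$, in which a neighborhood of $f$ in $\cl^\sharp(f)$ is $\{v=0\}$. Let $B\times B'$ be a small product of balls centered at $0$. Call \emph{plaque} a holomorphic map $\gamma:B\to B'$ such that $u\mapsto(u,\gamma(u))$ is a holomorphic map into $\cl^\sharp(f)$.

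The graph of a plaque is open in $\cl^\sharp(f)$, by equality of dimensions. So two plaques whose graphs meet agree on an open set, and are equal. Since $\cl^\sharp(f)$ is second countable, there are at most countably many plaques. Let $T\subset B'$ be the set of their values at $0$, and $\gamma_t$ the plaque with value $t$. The map
$$H:B\times T\to\cl(f),\qquad H(u,t)=(u,\gamma_t(u))$$
is injective.

If $B$ is small enough, the image of $H$ is a neighborhood of $f$ in $\cl(f)$. Indeed, let $f_n\to f$ in $\cl(f)$. The $u$-component of $\Theta$ is locally invertible at $0$. So for large $n$, the $u$-component of $\Theta_n$ has an inverse branch on a ball $B$ that depends only on $\Theta$. This gives a plaque whose graph passes through $f_n$.

Next, suppose that $H(u_n,t_n)\to H(u,t)$. Apply proposition \ref{prop:follow} at the point $H(u,t)$. As above, we obtain graphs in $\cl^\sharp(f)$ through the points $H(u_n,t_n)$, over a fixed ball about $u$, which converge to $\gamma_t$. They must coincide there with $\gamma_{t_n}$. By Vitali's theorem, $\gamma_{t_n}\to\gamma_t$ locally uniformly on $B$. In particular $t_n\to t$, so $H^{-1}$ is continuous. The case $u_n=u=0$ shows that $t_n\to t$ implies $\gamma_{t_n}\to\gamma_t$, so $H$ is continuous.

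Thus $H$ is a homeomorphism onto a neighborhood of $f$. Shrinking $B$ and replacing $T$ by an open subset containing $0$, we may assume that this neighborhood is open in $\cl(f)$. Every point of $\cl(f)$ has such a neighborhood.

The identity map $\cl(f)\to\cl^\sharp(f)$ is continuous at $H(u,t)$ if and only if $t$ is isolated in $T$. This condition does not depend on $u$. So the set of points of continuity is open and closed in the connected manifold $\cl^\sharp(f)$. If $\Psi$ is not an embedding, this set is empty. Then each $T$ is a nonempty countable metric space without isolated points, and is homeomorphic to $\mathbb{Q}$ by Sierpi\'nski's theorem.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:cases}]
A geometrically finite map has no rotation domain, and its critical points in $\julia(f)$ are preperiodic. It is well known that it carries no invariant line field unless it is a Latt\`es map. If $\julia(f)$ is connected, there is no Herman ring and no wandering Julia component. If $d=2$ and $\julia(f)$ is disconnected, both critical points lie in the basin of one attracting or parabolic fixed point \cite[Lemma 8.2]{Mil}, so $f$ is geometrically finite.
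\end{proof}

\begin{proof}[Proof of corollary \ref{cor:lift}]
The map is continuous into $\cl^\sharp(f)$. This is clear if $\Psi$ is an embedding. Otherwise it holds because a connected subset of $B\times\mathbb{Q}$ lies in one slice. The projection $\teich(f)\times\psl\to\cl^\sharp(f)$ is a local homeomorphism, which gives the local lifts.
\end{proof}

\begin{thebibliography}{YCZ26}

\bibitem[Ast17]{Ast}
M.~Astorg, The Teichm\"uller space of a rational map immerses into moduli space, \emph{Adv. Math.} 313 (2017), 991--1023. Preprint version: On the dynamical Teichm\"uller space, arXiv:1406.1464.

\bibitem[ABC04]{ABC}
A.~Avila, X.~Buff and A.~Ch\'eritat, Siegel disks with smooth boundaries, \emph{Acta Math.} 193 (2004), 1--30.

\bibitem[Bra93]{Bra}
B.~Branner, Cubic polynomials: turning around the connectedness locus, in \emph{Topological Methods in Modern Mathematics}, Publish or Perish, 1993, 391--427.

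\bibitem[BH92]{BH}
B.~Branner and J.~H. Hubbard, The iteration of cubic polynomials, Part II: patterns and parapatterns, \emph{Acta Math.} 169 (1992), 229--325.

\bibitem[DP11]{DP}
L.~DeMarco and K.~Pilgrim, The classification of polynomial basins of infinity, arXiv:1107.1091.

\bibitem[DE86]{DE}
A.~Douady and C.~J. Earle, Conformally natural extension of homeomorphisms of the circle, \emph{Acta Math.} 157 (1986), 23--48.

\bibitem[DH85]{DH}
A.~Douady and J.~H. Hubbard, On the dynamics of polynomial-like mappings, \emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985), 287--343.

\bibitem[Gey26]{Gey}
L.~Geyer, Brjuno optimality and small cycles for rational maps and meromorphic functions of finite type, arXiv:2612.29380.

\bibitem[JX24]{JX}
Z.~Ji and J.~Xie, The moduli space of a rational map is Carath\'eodory hyperbolic, arXiv:2404.04568.

\bibitem[LV73]{LV}
O.~Lehto and K.~I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, Springer, 1973.

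\bibitem[LSW26]{LSW}
M.~Lin, W.~Shen and Y.~Wang, Complex analytic structure of hybrid classes of generalized polynomial-like mappings, arXiv:2610.25983.

\bibitem[Lyu99]{Lyu}
M.~Lyubich, Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture, \emph{Ann. of Math.} 149 (1999), 319--420.

\bibitem[Mak10]{Mak}
P.~M. Makienko, Remarks on the dynamic of the Ruelle operator and invariant differentials, \emph{Dal'nevost. Mat. Zh.} (2010), 180--205.

\bibitem[McM88]{McM}
C.~T. McMullen, Automorphisms of rational maps, in \emph{Holomorphic Functions and Moduli I}, Springer, 1988, 31--60.

\bibitem[MS98]{MS}
C.~T. McMullen and D.~P. Sullivan, Quasiconformal homeomorphisms and dynamics III. The Teichm\"uller space of a holomorphic dynamical system, \emph{Adv. Math.} 135 (1998), 351--395.

\bibitem[Mil93]{Mil}
J.~Milnor, Geometry and dynamics of quadratic rational maps, \emph{Experiment. Math.} 2 (1993), 37--83.

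\bibitem[Oku26]{Oku}
Y.~Okuyama, The Brjuno terms for Siegel disks and Herman rings of rational functions, arXiv:2612.43911.

\bibitem[P\"os11]{Pos}
J.~P\"oschel, KAM \`a la R, \emph{Regul. Chaotic Dyn.} 16 (2011), 17--23.

\bibitem[Ris99]{Ris}
E.~Risler, Lin\'earisation des perturbations holomorphes des rotations et applications, \emph{M\'em. Soc. Math. Fr.} 77 (1999).

\bibitem[YCZ26]{YCZ}
Ye, Chen and Zhao, preprint on the no invariant line fields conjecture for rational maps, Hexagon 2612.05773v2 (2026), as reported in arXiv:2612.49748.

\end{thebibliography}

\end{document}
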